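\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\DeclareMathOperator{\cl}{cl}

\title{Circuit-partition of infinitary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bowler and Jo\'o proved that a finitary binary oriented matroid has a partition into directed circuits exactly when it is balanced. We extend this to tame binary oriented matroids with countable circuits whose restrictions satisfy the Farkas lemma, and show that it fails for circuits of size $\aleph_1$. We also prove, for every infinite cardinal $\kappa$, that a $\kappa$-matching extendable matroid with circuits smaller than $\kappa$ has a partition into circuits. This settles the first of their two open questions. Both results rest on a structural lemma that also yields a Laviolette theorem for matroids with infinite circuits.

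Their second question asks whether the Farkas lemma holds in all tame binary oriented matroids. We construct a countable counterexample from $\covM=\cont$, a consequence of the Continuum Hypothesis.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Nash-Williams \cite{NW}, odd cuts are the only obstruction to partitioning the edges of a graph into cycles. Polat extended this to finitary binary matroids, and Komj\'ath, Milner and Polat \cite{KMP} found a version for all finitary matroids. The directed analogue of Nash-Williams' theorem was conjectured by Thomassen and proved by Jo\'o \cite{Joo}; see \cite{BJ} for more of the history. Call an oriented matroid \emph{balanced} if in each signed cocircuit the set of positive edges and the set of negative edges have equal cardinality. Bowler and Jo\'o \cite{BJ} showed that a finitary binary oriented matroid can be partitioned into directed circuits if and only if it is balanced.

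In all these theorems the circuits are finite, and the proofs depend on it. In \cite{BJ}, for instance, the trace of a circuit on an elementary submodel is finite and hence an element of that submodel. This is no longer true for countably infinite circuits. Our aim is to remove this obstacle for matroids in the sense of \cite{BDKPW}.

A matroid is \emph{tame} if every circuit meets every cocircuit in a finite set. We say that a tame oriented matroid has the \emph{Farkas property} if, in each of its restrictions, every edge lies in a directed circuit or in a directed cocircuit. Finitary binary oriented matroids are tame and have the Farkas property \cite[Section 5]{BJ}, so the following contains the theorem of Bowler and Jo\'o.

\begin{restatable*}{theorem}{directedthm}\label{thm:directed}
Let $\vec M$ be a tame binary oriented matroid with the Farkas property whose circuits are countable. Then $\vec M$ can be partitioned into directed circuits if and only if it is balanced.
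\end{restatable*}

The theorem applies, for example, to all algebraic cycle matroids (Corollary \ref{cor:algebraic}). One would like to have it for every tame binary oriented matroid, but that statement is false, and the bound on the size of the circuits is optimal:

\begin{restatable*}{theorem}{longthm}\label{thm:long}
There is a balanced tame binary oriented matroid of size $\aleph_1$ with the Farkas property that has no partition into directed circuits.
\end{restatable*}

Bowler and Jo\'o asked whether the Farkas lemma holds in every tame binary oriented matroid \cite[Question 7.2]{BJ}. We give a negative answer under a set-theoretic hypothesis that follows from the Continuum Hypothesis and also from Martin's Axiom. Consequently, if ZFC is consistent, it does not prove Theorem \ref{thm:directed} with the Farkas property omitted. We do not know a counterexample in ZFC alone.

\begin{restatable*}{theorem}{farkasthm}\label{thm:farkas}
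Assume $\covM=\cont$. Then there is a countable balanced tame binary oriented matroid with nonempty ground set that has no directed circuit and no directed cocircuit.
\end{restatable*}

We turn to unoriented matroids. A \emph{matching} is a set of pairwise disjoint circuits, and a matroid is \emph{matchable} if some matching covers its ground set. It is \emph{$\kappa$-matching extendable} if, for each matching $\cA$ with $|\cA|<\kappa$, every edge outside $\bigcup\cA$ lies in a circuit avoiding $\bigcup\cA$. The theorem of Komj\'ath, Milner and Polat says that finitary $\aleph_0$-matching extendable matroids are matchable. Bowler and Jo\'o asked whether, for every infinite $\kappa$, the same holds for $\kappa$-matching extendable matroids with circuits smaller than $\kappa$ \cite[Question 7.1]{BJ}.

The answer is yes, and in the tame case circuits of size $\kappa$ may be allowed too. Call a matroid \emph{$\kappa$-short} if all its circuits have size less than $\kappa$, or if it is tame and all its circuits have size at most $\kappa$.

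\begin{restatable*}{theorem}{matchthm}\label{thm:match}
For every infinite cardinal $\kappa$, every $\kappa$-short $\kappa$-matching extendable matroid is matchable.
\end{restatable*}

In particular, Nash-Williams' theorem holds in tame binary matroids with countable circuits (Corollary \ref{cor:NW}). For such matroids this answers a question of Bowler and Carmesin \cite[Section 3]{BCminors}.

We derive Theorem \ref{thm:match} from a decomposition theorem. As in \cite{BJ}, a partition of the ground set of $M$ is \emph{$\lambda$-cocircuit faithful} if
\begin{enumerate}[label=(\roman*)]
\item each part has size at most $\lambda$;
\item for each part $F$, the cocircuits of $M|F$ of size less than $\lambda$ are cocircuits of $M$;
\item each cocircuit of $M$ of size at most $\lambda$ is included in a part.
\end{enumerate}
Such partitions were obtained for graphs by Laviolette \cite{Lav} and Soukup \cite{Sou}, and for finitary matroids in \cite{BJ}.

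\begin{restatable*}{theorem}{laviothm}\label{thm:lavio}
For every infinite cardinal $\lambda$, every $\lambda$-short matroid has a $\lambda$-cocircuit faithful partition.
\end{restatable*}

A matroid consisting of a single circuit of size $\lambda^+$ has no such partition, since any two of its edges form a cocircuit.

Section \ref{sec:prelim} collects the facts that we need. Section \ref{sec:key} contains the main new argument, which describes how cocircuits meet elementary submodels. Theorems \ref{thm:lavio}, \ref{thm:match} and \ref{thm:directed} are proved in Sections \ref{sec:lavio}, \ref{sec:match} and \ref{sec:directed}. The inductions along chains of submodels used there follow \cite{BJ,Sou}. The counterexamples are in Section \ref{sec:examples}, and Section \ref{sec:open} lists what remains open.

\section{Notation and preliminaries}\label{sec:prelim}
\subsection{Set theory}
We write $X+e$ and $X-e$ for $X\cup\{e\}$ and $X\setminus\{e\}$, and $\cont$ for $2^{\aleph_0}$. The hypothesis $\covM=\cont$ says that no nonempty compact metrizable space is the union of fewer than $\cont$ nowhere dense sets. It is used only for Theorem \ref{thm:farkas}.

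Throughout, $\Theta$ is a regular cardinal that is large enough for $H(\Theta)$ to contain the matroid under discussion and all the families and sequences of its subsets that we consider. A \emph{submodel} means an elementary submodel $\cE\prec H(\Theta)$ with $|\cE|\subseteq\cE$. Finite subsets of $\cE$ belong to $\cE$, and if $X\in\cE$ and $|X|\subseteq\cE$, then $X\subseteq\cE$. For these facts and the next one see \cite{Sou}.

\begin{fact}\label{fact:chain}
Let $\aleph_0\leq\lambda<\theta<\Theta$ be cardinals and $x\in H(\Theta)$. There is an increasing continuous sequence $\langle\cE_\alpha:\alpha<\theta\rangle$ with $\cE_0=\emptyset$, $x\in\cE_1$ and $\cE_\alpha\in\cE_{\alpha+1}$, in which $\cE_\alpha$ is a submodel of size $|\alpha|\cdot\lambda$ including $\alpha$ whenever $\alpha\geq1$.
\end{fact}
The union of such a chain includes every set of size $\theta$ that belongs to $\cE_1$.

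\begin{fact}\label{fact:rho}
Suppose that some element of a submodel $\cE$ is not a subset of $\cE$. Then there is a regular cardinal $\rho\in\cE$ with $\rho>|\cE|$ such that every $X\in\cE$ with $|X|<\rho$ is a subset of $\cE$.
\end{fact}
\begin{proof}
The cardinality of the given element belongs to $\cE$ and is not a subset of $\cE$. Let $\rho$ be the least ordinal with these two properties. Only its regularity needs an argument. If $\operatorname{cf}\rho<\rho$, then $\operatorname{cf}\rho\subseteq\cE$, so $\rho\cap\cE$ is cofinal in $\rho$. As $\beta+1\subseteq\cE$ for every $\beta\in\rho\cap\cE$, this gives $\rho\subseteq\cE$, a contradiction.
\end{proof}

\subsection{Matroid theory}
Matroids are as in \cite{BDKPW}. The ground set of $M$ is $E$, its elements are called edges, and $\cl$ is the closure operator. For an arbitrary set $F$, we write $M|F$ and $M\setminus F$ for $M|(E\cap F)$ and $M\setminus(E\cap F)$. The following standard facts will often be used without mention.

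\begin{fact}\label{fact:paint}
No circuit meets a cocircuit in exactly one edge. For $e\in E$ and $X\subseteq E-e$, either $e\in\cl(X)$ and there is a circuit $C$ with $e\in C\subseteq X+e$, or $e\notin\cl(X)$ and some cocircuit through $e$ avoids $X$.
\end{fact}

\begin{fact}
The cocircuits of $M/F$ are the cocircuits of $M$ that avoid $F$. The cocircuits of $M\setminus F$ are the minimal nonempty sets $D\setminus F$, where $D$ is a cocircuit of $M$. The dual statements hold for circuits.
\end{fact}
Thus minors of $\lambda$-short matroids are $\lambda$-short. Also, a $\lambda$-short matroid is $\lambda'$-short for all $\lambda'\geq\lambda$.

When a base $B$ is fixed, $C_x$ is the fundamental circuit of $x\in E\setminus B$ and $D_b$ is the fundamental cocircuit of $b\in B$. Recall that $D_b=\{x\in E\setminus B:b\in C_x\}+b$.

A \emph{separator} is a set $Z\subseteq E$ that includes every circuit it meets, or equivalently every cocircuit it meets. Unions of separators are separators, and a separator stays one if edges outside it are contracted. A set $Z$ is a separator exactly when the union of a base of $Z$ and a base of $E\setminus Z$ is independent (see \cite{BW}). We use this in the following form.

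\begin{fact}\label{fact:sep}
Let $B_1$ be a base of $M/Z$. Then $Z$ is a separator of $M$ if and only if $B_1$ spans $E\setminus Z$ in $M$.
\end{fact}

A tame matroid is \emph{binary} if all its circuit-cocircuit intersections have even size. Several equivalent definitions are given in \cite[Theorem 3.1]{BCminors}.

\begin{fact}[{Bowler, Carmesin \cite[Theorem 1.4]{BCgames}}]\label{fact:axioms}
Let $\mathcal C_0$ and $\mathcal C_1$ be families of subsets of a countable set $E$ such that $|C\cap D|$ is finite and different from $1$ for all $C\in\mathcal C_0$ and $D\in\mathcal C_1$. Suppose that for every $f\in E$ and every partition $E-f=P_0\cup P_1$ there are $i\in\{0,1\}$ and $X\in\mathcal C_i$ with $f\in X\subseteq P_i+f$. Then the minimal nonempty members of $\mathcal C_0$ and of $\mathcal C_1$ are the circuits and the cocircuits of a matroid.
\end{fact}

\subsection{Oriented matroids}
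A \emph{signed set} is a function $X\colon E\to\{0,1,-1\}$. We put $X^+:=X^{-1}(1)$ and $X^-:=X^{-1}(-1)$, and in set-theoretic expressions $X$ stands for its support. An \emph{orientation} $\vec M$ of a tame matroid $M$ assigns two opposite signings to each circuit and each cocircuit, in such a way that $C(e)D(e)$ takes both values $\pm1$ on $C\cap D$ whenever a signed circuit $C$ meets a signed cocircuit $D$. A circuit or cocircuit is \emph{directed} if all its edges have the same sign. Minors inherit an orientation by restricting signed circuits and cocircuits \cite[Lemma 3.6]{HK}.

\begin{fact}\label{fact:sum}
In a tame binary oriented matroid, $\sum_{e\in E}C(e)D(e)=0$ for every signed circuit $C$ and every signed cocircuit $D$.
\end{fact}
\begin{proof}
Suppose $C\cap D\neq\emptyset$. Contract $C\setminus D$ and delete $D\setminus C$. As in the proof of \cite[Theorem 3.1]{BCminors}, the result has a finite minor in which $C\cap D$ is both a circuit and a cocircuit. Its signings there are those induced by $C$ and $D$, so the finite case \cite[Corollary 13.4.6]{Ox} applies.
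\end{proof}

\section{Cocircuits and elementary submodels}\label{sec:key}
For finitary matroids the next lemma is due to Bowler and Jo\'o \cite[Section 4]{BJ}.

\begin{lemma}\label{lem:key}
Let $\cE$ be a submodel and let $M\in\cE$ be an $|\cE|$-short matroid. If a cocircuit $D$ of $M$ meets $\cE$ but is not included in $\cE$, then $|D|>|\cE|$ and $|D\cap\cE|=|\cE|$.
\end{lemma}

For the rest of this section we fix such $\cE$ and $M$ with $E\not\subseteq\cE$, and take $\rho$ from Fact \ref{fact:rho}. A set is \emph{small} if its size is less than $\rho$. In particular, $\cE$ and all circuits of $M$ are small. A subset of $E$ is \emph{saturated} if it includes every small cocircuit that it meets.

\begin{lemma}\label{lem:saturated}
The set $E\cap\cE$ is saturated.
\end{lemma}
\begin{proof}
Given a small cocircuit, we will find a set avoiding it whose contraction turns $E\cap\cE$ into a separator. Fix a base $B\in\cE$. For $A\subseteq X\subseteq E$ let
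\[
T(A,X):=\{y\in E\setminus(B\cup X):C_y\cap X\subseteq A\},\qquad
W(A,X):=(B\setminus X)\cup T(A,X).
\]
Both sets avoid $X$, increase with $A$ and decrease with $X$. Call a small set $Z\subseteq E$ \emph{detachable} if
\begin{enumerate}[label=(\alph*)]
\item\label{it:closed} $C_x\subseteq Z$ for every $x\in Z\setminus B$, and
\item $Z$ is a separator of $M/W(Z,X)$ for every small $X$ with $Z\subseteq X\subseteq E$.
\end{enumerate}
A detachable set $Z$ is saturated, because a small cocircuit $D$ of $M$ is also a cocircuit of $M/W(Z,Z\cup D)$. Moreover, a small set $Z$ that is a union of detachable sets $Z_j$ is detachable. Indeed, $W(Z_j,X)\subseteq W(Z,X)\subseteq E\setminus X$, so each $Z_j$ is a separator of $M/W(Z,X)$.

The following three claims use only that the circuits of $M$ are small.

\begin{claim}\label{cl:span}
Suppose that $Z$ satisfies \ref{it:closed} and $Z\subseteq X\subseteq E$. Then $Z$ is a separator of $M/W(Z,X)$ if and only if
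\begin{equation}\label{eq:span}
E\setminus Z\subseteq\cl\bigl((B\setminus Z)\cup T(Z,X)\bigr).
\end{equation}
\end{claim}
\begin{proof}
Let $W:=W(Z,X)$ and $B_1:=(B\cap X)\setminus Z$. The set $B\setminus B_1$ is included in $Z\cup W$ and spans it, so $B_1$ is a base of $M/(W\cup Z)$. Since $B_1\cup W=(B\setminus Z)\cup T(Z,X)$, the claim is Fact \ref{fact:sep} applied to $M/W$.
\end{proof}

\begin{claim}\label{cl:stable}
For every small $A\subseteq E$ there is a small $A^*$ with $A\subseteq A^*\subseteq E$ such that
\[
T(A,A^*)\subseteq\cl\bigl(T(A,X)\cup(B\setminus A)\bigr)
\]
for every small $X$ with $A^*\subseteq X\subseteq E$.
\end{claim}
\begin{proof}
Denote the right-hand side by $F(X)$. It decreases with $X$. If the claim fails, the regularity of $\rho$ lets us build an increasing sequence $\langle X_i:i<\rho\rangle$ of small supersets of $A$ together with edges $x_i\in F(X_i)\setminus F(X_{i+1})$. In $N:=M/(B\setminus A)$ no $x_i$ is spanned by $\{x_j:j>i\}$. Hence $\{x_i:i<\rho\}$ is independent in $N$, as a circuit in it could have no edge of least index. Extend it to a base $B'$ of $N$. The small set $A\cap B$ spans $N$, and each of its edges is spanned by a small subset of $B'$. So a small subset of $B'$ spans $N$, although $|B'|\geq\rho$. This is a contradiction.
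\end{proof}

By elementarity we may take the map $A\mapsto A^*$ to be in $\cE$.

\begin{claim}\label{cl:criterion}
Let $Z$ be a small set satisfying \ref{it:closed}. Suppose that for each $x\in E\setminus(B\cup Z)$ there is a small $A$ with $C_x\cap Z\subseteq A$ and $A^*\subseteq Z$. Then $Z$ is detachable.
\end{claim}
\begin{proof}
We verify \eqref{eq:span} for a small $X\supseteq Z$. Let $x$ and $A$ be as in the statement. We may assume $x\notin T(A,X)$. As $x\in T(A,A^*)$, Claim \ref{cl:stable} gives a circuit $C$ with
\[
x\in C\subseteq\bigl(T(A,X)\cup(B\setminus A)\bigr)+x.
\]
For $b\in(B\cap Z)\setminus A$, the cocircuit $D_b$ meets the right-hand side only in $b$, so $b\notin C$. Therefore $C-x\subseteq T(Z,X)\cup(B\setminus Z)$.
\end{proof}

From now on let $Z:=E\cap\cE$. It satisfies \ref{it:closed}, and we show that it is detachable.

\medskip\noindent\textbf{Case 1: $M$ is tame.}
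Let $x\in E\setminus(B\cup Z)$ and $K:=C_x\cap Z$. It suffices to find a small $A\in\cE$ with $K\subseteq A\subseteq E$, for then $A^*\subseteq Z$ and Claim \ref{cl:criterion} applies. We may assume that there is some $b\in K$. Let $Y:=D_b-b$, so that $x\in Y\in\cE$.

We first show that $x$ is spanned by $(Y\cap\cE)\cup(B\setminus K)$. Otherwise some cocircuit $D$ through $x$ avoids this set. Then $F:=D\cap B$ is a subset of $K\subseteq C_x$, so it is finite by tameness, and hence $F\in\cE$. The matroid $M/(B\setminus F)$ has finite rank. Thus there is a finite $Y_0\subseteq Y$ with $Y\subseteq\cl(Y_0\cup(B\setminus F))$, and by elementarity we can choose $Y_0\subseteq\cE$. But $D$ contains $x\in Y$ and avoids $Y_0\cup(B\setminus F)$, which is impossible.

So there is a circuit $C$ through $x$ with $C-x\subseteq(Y\cap\cE)\cup(B\setminus K)$. The set $Y_1:=C\cap Y\cap\cE$ is included in $C\cap D_b$, so it is finite and belongs to $\cE$. For each $k\in K$, the cocircuit $D_k$ meets $C$ in $x$ and therefore in a second edge. Since $D_k\cap B=\{k\}$ and $k\notin C$, this edge lies in $Y_1$. Hence $K\subseteq\bigcup_{y\in Y_1}C_y$, and this union is the required set $A$.

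\medskip\noindent\textbf{Case 2: $M$ is not tame.}
Now all circuits are smaller than $\lambda:=|\cE|$, and $\lambda$ is uncountable. For an infinite cardinal $\mu<\lambda$ let
\[
E_\mu:=B\cup\{x\in E\setminus B:|C_x|\leq\mu\},\qquad M_\mu:=M|E_\mu.
\]
Then $M_\mu\in\cE$, the set $B$ is a base of $M_\mu$, and the sets $E_\mu$ cover $E$.

In this paragraph we work in $M_\mu$. Given $e\in E_\mu$, take an increasing sequence $\langle A_i:i<\mu^+\rangle$ of small sets with $e\in A_0$ such that $A_{i+1}$ includes $A_i^*$ and all $C_x$ with $x\in A_i\setminus B$. Its union is small, since $\mu^+\leq\lambda<\rho$. Each fundamental circuit has size at most $\mu$, so its trace on the union lies in some $A_i$. By Claim \ref{cl:criterion} the union is detachable. If $e\in\cE$, then by elementarity $e$ lies in a detachable set that belongs to $\cE$ and is therefore a subset of $\cE$. Thus $Z\cap E_\mu$ is a union of detachable sets, so it is detachable in $M_\mu$.

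Finally, let $X\supseteq Z$ be small and $x\in E\setminus Z$. Choose $\mu$ with $x\in E_\mu$. Claim \ref{cl:span}, applied to $Z\cap E_\mu$ and $X\cap E_\mu$ in $M_\mu$, shows that $x$ is spanned by $(B\setminus Z)\cup(T(Z,X)\cap E_\mu)$. So \eqref{eq:span} holds in $M$.
\end{proof}

\begin{lemma}\label{lem:shell}
For every small $A\subseteq E$ there is a small $A'$ with $A\subseteq A'\subseteq E$ such that every cocircuit meeting both $A$ and $E\setminus A$ meets $A'\setminus A$.
\end{lemma}
\begin{proof}
Extend a base $B_1$ of $M\setminus A$ to a base $B$ of $M$, and let $A':=A\cup\bigcup_{x\in A\setminus B}C_x$. Suppose that a cocircuit $D\not\subseteq A$ contains an edge $a\in A$. As $D\cap A$ includes no cocircuit, $a$ is spanned by $E\setminus(D\cap A)$, and hence by $(A\setminus D)\cup B_1$. Let $C$ be a circuit through $a$ with $C-a\subseteq(A\setminus D)\cup B_1$. For $b\in B_1\setminus A'$ we have $D_b\cap(A\cup B_1)=\{b\}$, so $b\notin C$. Thus $C\subseteq A'$. Now $C\cap D$ contains an edge other than $a$, and this edge lies in $A'\setminus A$.
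\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Lemma \ref{lem:saturated} gives $|D|\geq\rho>|\cE|$. Pick $f\in D\cap\cE$. There is an increasing sequence $\langle A_i:i<\rho\rangle\in\cE$ of small sets such that $A_0=\{f\}$ and $A_{i+1}$ is obtained from $A_i$ by Lemma \ref{lem:shell}. For $i<|\cE|$ we have $A_i\in\cE$, so $A_i\subseteq\cE$. Hence $D$ meets each of the disjoint sets $A_{i+1}\setminus A_i\subseteq\cE$ with $i<|\cE|$.
\end{proof}

\section{A Laviolette theorem for infinitary matroids}\label{sec:lavio}
\laviothm
\begin{proof}
We use induction on $\theta:=|E|$. If $\theta\leq\lambda$, one part suffices. Otherwise take a chain as in Fact \ref{fact:chain} with $x=M$, and let $F_\alpha:=E\cap(\cE_{\alpha+1}\setminus\cE_\alpha)$.

\begin{claim}\label{cl:faithful}
Every cocircuit $D_0$ of $M|F_\alpha$ with $|D_0|<|\cE_{\alpha+1}|$ is a cocircuit of $M$.
\end{claim}
\begin{proof}
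There is a cocircuit $D_1$ of $M\setminus\cE_\alpha$ with $D_1\cap\cE_{\alpha+1}=D_0$. As $M\setminus\cE_\alpha\in\cE_{\alpha+1}$, Lemma \ref{lem:key} gives $D_1=D_0$. This settles the case $\alpha=0$. If $\alpha\geq1$, take a cocircuit $D$ of $M$ with $D\setminus\cE_\alpha=D_0$. Then $|D|\leq|\cE_\alpha|$ and $D\not\subseteq\cE_\alpha$, so $D$ avoids $\cE_\alpha$ by the same lemma.
\end{proof}

If $|\cE_{\alpha+1}|=\lambda$, we keep $F_\alpha$ as a part. Otherwise we replace it by a $\lambda$-cocircuit faithful partition of $M|F_\alpha$, which exists because $|F_\alpha|<\theta$. The resulting partition satisfies (i), and it satisfies (ii) by the claim.

For (iii), let $D$ be a cocircuit with $|D|\leq\lambda$. The first member of the chain that meets $D$ has a successor index $\alpha+1$, and $D\subseteq F_\alpha$ by Lemma \ref{lem:key}. We are done if $F_\alpha$ was kept. If it was not, then $|D|<|\cE_{\alpha+1}|$. Now $D$ includes a cocircuit of $M|F_\alpha$, which must equal $D$ by Claim \ref{cl:faithful}. So $D$ lies in one of the parts chosen for $M|F_\alpha$.
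\end{proof}

\section{Matching extendable matroids}\label{sec:match}
If $\kappa$ is singular, then fewer than $\kappa$ circuits, each smaller than $\kappa$, can cover $\kappa$ many edges. So $\kappa$-cocircuit faithfulness does not directly transfer extendability to the parts. For this reason we apply Theorem \ref{thm:lavio} twice.

\matchthm
\begin{proof}
By Fact \ref{fact:paint}, a matroid fails to be $\kappa$-matching extendable exactly when there are a matching $\cA$ with $|\cA|<\kappa$ and a cocircuit $D$ with $|D\setminus\bigcup\cA|=1$. In a $\kappa$-short matroid such a $D$ has size at most $\kappa$. Hence the restrictions of our matroid $M$ to the parts of a $\kappa^+$-cocircuit faithful partition are $\kappa$-matching extendable. We may therefore assume $|E|\leq\kappa^+$.

Fix a $\kappa$-cocircuit faithful partition of $M$, and call a set \emph{full} if it is a union of parts.

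\begin{claim}
Let $Z$ be full with $|Z|\leq\kappa$, and let $e\in E\setminus Z$. Then $M\setminus Z$ has a matching whose union is full, has size at most $\kappa$ and contains $e$.
\end{claim}
\begin{proof}
We first check that $M\setminus Z$ is $\kappa$-matching extendable. Otherwise there are a matching $\cA$ in $M\setminus Z$ with $|\cA|<\kappa$ and a cocircuit $D$ of $M$ with exactly one edge outside $Z\cup\bigcup\cA$. As $|D|\leq\kappa$, the cocircuit $D$ lies in one part, so it avoids $Z$. This contradicts the extendability of $M$.

Partition $\kappa$ into sets $S_\eta$ $(\eta<\kappa)$ of size $\kappa$. We build the matching in $\kappa$ steps, some of which are assigned a target edge. The target of step $0$ is $e$. If step $\eta$ has a target that is still uncovered, we cover it by a circuit of $M\setminus Z$ disjoint from the fewer than $\kappa$ circuits chosen earlier. The parts meeting this circuit have at most $\kappa$ edges in total, none of them in $Z$. We make these edges the targets of distinct steps in $S_\eta\setminus(\eta+1)$. At the end, every part that meets a chosen circuit is covered.
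\end{proof}

Well-order $E$ in type at most $\kappa^+$. Apply the claim repeatedly, taking for $Z$ the set of edges covered so far and for $e$ the least uncovered edge. After fewer than $\kappa^+$ rounds, $Z$ is still full and of size at most $\kappa$. So the process continues until $E$ is covered.
\end{proof}

\begin{corollary}\label{cor:NW}
Let $M$ be a tame binary matroid with countable circuits. A set $X\subseteq E$ is a disjoint union of circuits if and only if no cocircuit meets $X$ in a finite set of odd size.
\end{corollary}
\begin{proof}
Necessity holds because circuits meet cocircuits evenly. Conversely, under the stated condition $M|X$ has no odd cocircuit. A finite matching covers a finite even number of edges of each cocircuit of $M|X$, so it cannot leave exactly one uncovered. Thus Theorem \ref{thm:match} applies to $M|X$ with $\kappa=\aleph_0$.
\end{proof}

\section{Partitioning tame oriented matroids into directed circuits}\label{sec:directed}
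\directedthm
\begin{proof}
By Fact \ref{fact:sum}, a directed circuit contains the same finite number of edges from $D^+$ as from $D^-$, for every signed cocircuit $D$. Summing over a partition into directed circuits gives $|D^+|=|D^-|$.

For the converse, call an oriented matroid \emph{good} if it is balanced and satisfies the hypotheses of the theorem. Balanced restrictions of a good matroid are good. A good matroid has no directed cocircuit, so each of its edges lies in a directed circuit.

\begin{lemma}\label{lem:good}
If $\cE$ is a submodel and $\vec M\in\cE$ is good, then $\vec M\setminus\cE$ and $\vec M|\cE$ are good.
\end{lemma}
\begin{proof}
We may assume $E\not\subseteq\cE$. As $M$ is $|\cE|$-short, we can use the terminology and results of Section \ref{sec:key}.

We first show that $\vec M\setminus A$ is balanced for every small saturated set $A$. A signed cocircuit of $\vec M\setminus A$ is the restriction of a signed cocircuit $D\not\subseteq A$ of $\vec M$. If $D$ avoids $A$, there is nothing to prove. Otherwise $D$ is not small, so $|D^+|=|D^-|\geq\rho$, and removing $A$ changes neither cardinality. By Lemma \ref{lem:saturated} it follows that $\vec M\setminus\cE$ is good.

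The same lemma shows that every edge in $\cE$ lies in a small saturated set. By elementarity this holds for all edges. Unions of saturated sets are saturated, so every small subset of $E$ has a small saturated superset.

Now consider a signed cocircuit of $\vec M|\cE$, and write it as the restriction of a signed cocircuit $D$ of $\vec M$. We may assume $D\not\subseteq\cE$. Pick $f\in D\cap\cE$. There is an increasing continuous sequence $\langle A_i:i<\rho\rangle$ of small saturated sets with $f\in A_0$ such that for each $i$
\begin{enumerate}
\item\label{it:cross} every cocircuit meeting both $A_i$ and $E\setminus A_i$ meets $A_{i+1}\setminus A_i$;
\item\label{it:cyclic} $A_{i+1}\setminus A_i$ is a union of directed circuits.
\end{enumerate}
To obtain $A_{i+1}$, start from the set $A_i'$ of Lemma \ref{lem:shell} and alternate the following two operations $\omega$ times. Pass to a small saturated superset. Then, for each edge of the current set outside $A_i$, add a directed circuit of $\vec M\setminus A_i$ through it. Such circuits exist because $\vec M\setminus A_i$ is good.

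By elementarity we can choose the sequence in $\cE$. For $i<|\cE|$ we then have $A_{i+1}\subseteq\cE$. By \eqref{it:cross} and \eqref{it:cyclic}, the cocircuit $D$ meets a directed circuit included in $A_{i+1}\setminus A_i$, so both $D^+$ and $D^-$ meet $A_{i+1}\setminus A_i$. Therefore $|D^+\cap\cE|=|\cE|=|D^-\cap\cE|$.
\end{proof}

We prove by induction on $\theta:=|E|$ that a good matroid has a partition into directed circuits. Deleting a directed circuit removes the same finite number of positive and negative edges from each cocircuit, so it preserves goodness. If $E$ is countable, we can therefore enumerate it and repeatedly delete a directed circuit through the first remaining edge.

If $\theta$ is uncountable, take a chain as in Fact \ref{fact:chain} with $x=\vec M$ and $\lambda=\aleph_0$. By Lemma \ref{lem:good}, each $\vec M\setminus\cE_\alpha$ is good. It belongs to $\cE_{\alpha+1}$, so $(\vec M\setminus\cE_\alpha)|\cE_{\alpha+1}$ is good as well. These restrictions have fewer than $\theta$ edges and their ground sets partition $E$. The induction hypothesis finishes the proof.
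\end{proof}

The Farkas property was used only to ensure that, in each balanced restriction, every edge lies in a directed circuit. This weaker condition is clearly necessary for all balanced restrictions to have partitions into directed circuits.

As an application, consider algebraic cycle matroids. The \emph{Bean graph} is a double ray $\dots v_{-1}v_0v_1\dots$ together with the edges $v_0v_n$ for $n\geq2$. Higgs proved that the cycles and double rays of a graph form the circuits of a matroid exactly when the graph contains no subdivision of the Bean graph. The cocircuits are then the \emph{skew cuts}, that is, the cuts that are minimal among the nonempty cuts with a rayless side \cite[Theorems 6 and 16]{BD}.

\begin{corollary}\label{cor:algebraic}
Let $G$ be a digraph whose underlying graph contains no subdivision of the Bean graph. Then $E(G)$ can be partitioned into directed cycles and directed double rays if and only if every skew cut has equally many edges in its two directions.
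\end{corollary}
\begin{proof}
A rayless tree in $G$ has only finitely many vertices on any double ray. Otherwise it would contain a subdivided infinite star with its leaves on one tail of the double ray, and this yields a subdivided Bean graph. By minimality, a skew cut is the boundary of a connected rayless vertex set. Hence every circuit crosses it finitely often, and equally often in each direction of travel. So the natural signings give a tame binary oriented matroid with countable circuits.

It remains to check the Farkas property. As the hypothesis passes to subgraphs, it suffices to consider an edge $e$ of $G$, from $t$ to $s$ say, that lies in no directed circuit. There is no directed $s$--$t$ path, and there cannot be both a directed ray starting at $s$ and one ending at $t$. By symmetry assume that none starts at $s$. The set $S$ of vertices reachable from $s$ is then spanned by a rayless arborescence. Its boundary contains $e$ and meets every circuit evenly, so it includes a cocircuit through $e$. This cocircuit has $S$ on one side and all its edges enter $S$, so it is directed.
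\end{proof}

\section{Two counterexamples}\label{sec:examples}
For a loopless tame binary oriented matroid $\vec N$, let $\vec N^\omega$ be obtained by replacing each edge by $\aleph_0$ parallel copies. Its signed cocircuits arise from those of $\vec N$ by giving all copies of an edge the sign of that edge. Its signed circuits arise from those of $\vec N$ by selecting one copy of each edge, or consist of two copies of one edge with opposite signs. Thus $\vec N^\omega$ is tame and binary. It is balanced if all cocircuits of $\vec N$ are countable and none of them is directed.

\subsection{Uncountable circuits}
\longthm
\begin{proof}
Let $G$ be the digraph on $\omega_1+1$ with an edge $(\alpha,\beta)$ whenever $\alpha<\beta$. Let $\vec N$ be its bond matroid with the natural orientation. Its circuits are the bonds of $G$ and its cocircuits are the finite cycles. As $G$ has no directed cycle, $\vec N^\omega$ is balanced.

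Every restriction of $\vec N$ is dual to a finitary binary oriented matroid. The statement of the Farkas lemma is self-dual, so $\vec N$ has the Farkas property by \cite[Section 5]{BJ}. Each restriction of $\vec N^\omega$ is a parallel extension of a restriction of $\vec N$, so $\vec N^\omega$ has the Farkas property too.

A directed bond of $G$ separates a nonempty proper initial segment from its complement. Hence it contains the edge $(0,\omega_1)$ and at most one edge of the form $(\alpha,\alpha+1)$. A family of disjoint directed circuits of $\vec N^\omega$ is therefore countable, and it covers copies of only countably many of the edges $(\alpha,\alpha+1)$.
\end{proof}

\subsection{Failure of the Farkas lemma}
We glue copies of $K_4$ along a tree. This way of building matroids, and its connection with the determinacy of games, are due to Bowler and Carmesin \cite{BCgames}. We choose the set of permitted ends so that all the games required by the matroid axioms are determined, while neither player can win in a way that respects the orientation.

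Let $H$ be the orientation of $K_4$ with edges
\[
a=v_1v_2,\quad b=v_2v_4,\quad c=v_1v_3,\quad d=v_3v_4,\quad r=v_2v_3,\quad p=v_4v_1.
\]
Up to sign, its signed circuits and cocircuits through $p$ are
\begin{equation}\label{eq:K4}
\begin{array}{lllll}
\text{circuits:}& p+a+b,& p+c+d,& p+a+d+r,& p+b+c-r;\\
\text{cocircuits:}& -p+a+c,& -p+b+d,& -p+a+d-r,& -p+b+c+r.
\end{array}
\end{equation}
Let $\Lambda:=\{a,b,c,d\}$, and let $S$ be the tree of finite sequences from $\Lambda$. The children of a node $s$ are the nodes $sx$ with $x\in\Lambda$. Call $\{a,b\}$ and $\{c,d\}$ the \emph{rows}, $\{a,c\}$ and $\{b,d\}$ the \emph{columns}, and $\{a,d\}$ and $\{b,c\}$ the \emph{diagonals}.

Given $P\subseteq S$, the \emph{$0$-moves} at $s$ are the rows and, if $s\in P$, the diagonals. The \emph{$1$-moves} at $s$ are the columns and, if $s\notin P$, the diagonals. We identify a move at $s$ with the corresponding pair of children. At a given node every $0$-move meets every $1$-move. Also, for $i\in\{0,1\}$ and any set $X$ of nodes,
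\begin{equation}\label{eq:moves}
\text{some $i$-move at $s$ lies in $X$, or some $(1-i)$-move at $s$ avoids $X$.}
\end{equation}
An \emph{$i$-tree for $P$ at $s$} is obtained by starting from $s$, choosing an $i$-move at each node reached, and continuing from both nodes of that move. Its \emph{body} is the closed subset of $\Lambda^\omega$ formed by its infinite branches. An $i$-tree, for any $P$ and $s$, is \emph{directed} if at least one of the two diagonals is never chosen in it.

\begin{lemma}\label{lem:game}
Assume $\covM=\cont$. There is a partition $\Lambda^\omega=\Psi_0\cup\Psi_1$ with the following properties, where an $i$-tree is called \emph{winning} if its body lies in $\Psi_i$.
\begin{enumerate}
\item For all $P\subseteq S$ and $s\in S$ there is a winning $0$-tree or a winning $1$-tree for $P$ at $s$.
\item No directed $0$-tree or $1$-tree is winning.
\end{enumerate}
\end{lemma}
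\begin{proof}
We build families $\cK_0$ and $\cK_1$ of closed subsets of $\Lambda^\omega$ by a recursion of length $\cont$, adding countably many sets at each stage. So each family has size less than $\cont$ at every stage. We maintain that $\bigcup\cK_0$ and $\bigcup\cK_1$ are disjoint, and that no member of $\cK_i$ includes the body of a directed $i$-tree. At the end we take any partition with $\bigcup\cK_i\subseteq\Psi_i$. There is one stage for each directed $i$-tree $(i=0,1)$ and one for each $P\subseteq S$.

Consider first the stage of a directed $i$-tree. Every nonempty relatively open subset of its body includes the body of another directed $i$-tree. So the members of $\cK_i$ are nowhere dense in this body and do not cover it. Pick an uncovered point $z$ and add $\{z\}$ to $\cK_{1-i}$. These stages ensure (2).

Now consider the stage of a set $P$. All moves below are moves for $P$. Let $W_i$ be the set of nodes at which there is an $i$-tree for $P$ with body in $\bigcup\cK_i$. A $0$-tree and a $1$-tree at the same node share a branch, so $W_0\cap W_1=\emptyset$. Let $U:=S\setminus(W_0\cup W_1)$. We show that if $U\neq\emptyset$, then one closed set can be added so that $U$ shrinks. Countably many such steps make $U$ empty, which ensures (1).

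Note that no $i$-move at a node of $U$ lies in $W_i$. Call an $i$-move \emph{safe} if it avoids $W_{1-i}$. Given $i$ and $R\subseteq U$, an \emph{admissible move} is an $i$-move at a node of $R$ that lies in $R\cup W_i$.

\begin{claim}\label{cl:region}
There are $i\in\{0,1\}$ and a nonempty $R\subseteq U$ such that:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} every safe $(1-i)$-move at a node of $R$ lies in $R\cup W_{1-i}$;
\item\label{R2} for every $s\in R$ and every diagonal $\Delta$, some node of $R$ that is reachable from $s$ by zero or more admissible moves has an admissible move that equals $\Delta$ or meets $W_i$.
\end{enumerate}
\end{claim}
\begin{proof}
For $i=0$ and $R=U$, condition \ref{R1} is trivial and the admissible moves are the safe $0$-moves. Suppose that \ref{R2} fails for $s$ and $\Delta$. We then take $i=1$ and let $R$ be the set of nodes reachable from $s$ by safe $0$-moves. The failure of \ref{R2} shows that $R\subseteq U$ and that every safe $0$-move at a node of $R$ lies in $R$ and differs from $\Delta$. This gives \ref{R1}.

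For \ref{R2}, let $t\in R$. If no child of $t$ lies in $W_1$, then all $0$-moves at $t$ are safe. So all children of $t$ lie in $R$, and $t\notin P$ because $\Delta$ is not a $0$-move at $t$. Hence both diagonals are admissible at $t$.

Suppose instead that a child $w$ of $t$ lies in $W_1$. We find an admissible move containing $w$. If $t\notin P$, the row not containing $w$ either meets $W_1$ or lies in $R$, and we pair $w$ with a member of it in $R\cup W_1$. If $t\in P$, let $\{w,w'\}$ be the column of $w$. The other column contains some $w''\notin W_1$, as $t\in U$. Either $w'\in W_1$, or $\{w',w''\}$ is a safe $0$-move and so $w'\in R$. Thus $\{w,w'\}$ is admissible.
\end{proof}

Fix such $i$ and $R$, and fix $s_0\in R$. Let $\Sigma$ be the space of functions that choose an admissible move at each node of $R$. By \ref{R2} it is a countable product of nonempty finite sets. For $\sigma\in\Sigma$ and $s\in R$, let $\sigma[s]$ be the tree of nodes of $R$ reached from $s$ by following $\sigma$, where we stop on entering $W_i$. Let $K_\sigma$ be the closed set of infinite branches of $\sigma[s_0]$.

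\begin{claim}\label{cl:dense}
The following subsets of $\Sigma$ are open and dense:
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1} for $K\in\cK_{1-i}$, the set of $\sigma$ with $K_\sigma\cap K=\emptyset$;
\item\label{D2} for $s\in R$ and a diagonal $\Delta$, the set of $\sigma$ whose move at some node of $\sigma[s]$ equals $\Delta$ or meets $W_i$.
\end{enumerate}
\end{claim}
\begin{proof}
If $K_\sigma\cap K=\emptyset$, then by K\"onig's lemma there is an $n\geq|s_0|$ such that no node of $\sigma[s_0]$ of length $n$ has an extension in $K$. So the set in \ref{D1} is open.

Let $G$ be the set of $s\in R$ for which there is a $\sigma$ such that $\sigma[s]$ has no branch in $K$. We show that $G=R$. Every $s\in R\setminus G$ has an extension in $K$, and no $i$-move at $s$ lies in $G\cup W_i$. By \eqref{eq:moves} and \ref{R1}, some $(1-i)$-move at $s$ lies in $(R\setminus G)\cup W_{1-i}$. Starting from such an $s$, choose these moves as long as we are in $R\setminus G$, and on entering $W_{1-i}$ continue with a tree witnessing membership in $W_{1-i}$. As $K$ is closed, we obtain a $(1-i)$-tree with body in $\bigcup\cK_{1-i}$. This contradicts $s\in U$, so $G=R$. Given $\sigma$ and $n\geq|s_0|$, we can now keep $\sigma$ on the nodes of length less than $n$ and redefine it separately from each node of $R$ of length $n$ onwards so that $K_\sigma$ avoids $K$. This proves density.

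The set in \ref{D2} is clearly open. Let $\sigma$ and $n>|s|$ be given. If the required move does not occur at a node of length less than $n$, then $\sigma[s]$ has a node of length $n$. Applying \ref{R2} at that node proves density.
\end{proof}

By $\covM=\cont$, some $\sigma$ lies in all the sets of Claim \ref{cl:dense}. Add $K_\sigma$ to $\cK_i$. Disjointness is preserved by \ref{D1}. Suppose that $K_\sigma$ includes the body of a directed $i$-tree at a node $s$, where we may assume $|s|\geq|s_0|$. All moves have two elements, so this tree equals $\sigma[s]$ and its moves are those of $\sigma$. They avoid $W_i$ and omit a diagonal, contrary to \ref{D2}. So both invariants are preserved. Finally, following $\sigma$ from $s_0$ and continuing with witnessing trees at the nodes of $W_i$ gives an $i$-tree with body in the new $\bigcup\cK_i$. Thus $s_0$ leaves $U$.
\end{proof}

\farkasthm
\begin{proof}
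Take $\Psi_0$ and $\Psi_1$ from Lemma \ref{lem:game}. Let $E:=S+e$, where $e$ is a new element. For $i\in\{0,1\}$, an \emph{$i$-chain} is a family $\varphi=\langle\varphi_s:s\in S\rangle$ such that
\begin{itemize}
\item each $\varphi_s$ is zero or a signed circuit of $H$ if $i=0$, and zero or a signed cocircuit of $H$ if $i=1$;
\item $\varphi_{sx}(p)=(-1)^i\varphi_s(x)$ for all $s\in S$ and $x\in\Lambda$;
\item the set $S_\varphi:=\{s:\varphi_s\neq0\}$ has a least element in the tree order, and $\varphi_s(p)\neq0$ for all its other elements $s$;
\item every infinite branch of the subtree $S_\varphi$ lies in $\Psi_i$.
\end{itemize}
Define a signed set $\widehat\varphi$ on $E$ by $\widehat\varphi(s):=\varphi_s(r)$ and $\widehat\varphi(e):=\varphi_\emptyset(p)$. Let $\mathcal C_i$ consist of the supports of the signed sets $\widehat\varphi$ for $i$-chains $\varphi$. We check the hypotheses of Fact \ref{fact:axioms}.

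Let $\varphi$ be a $0$-chain and $\psi$ a $1$-chain. As $\Psi_0\cap\Psi_1=\emptyset$, K\"onig's lemma shows that $S_\varphi\cap S_\psi$ is finite. Hence the following sums have finitely many nonzero terms, and
\begin{equation}\label{eq:orth}
\sum_{f\in E}\widehat\varphi(f)\widehat\psi(f)=\sum_{s\in S}\ \sum_{g\in E(H)}\varphi_s(g)\psi_s(g)=0.
\end{equation}
The first equality holds because the term for $x$ at $s$ cancels the term for $p$ at $sx$. In particular, the supports of $\widehat\varphi$ and $\widehat\psi$ meet in a finite set of even size.

Next let $E-f=P_0\cup P_1$ be a partition, and put $P:=P_0\cap S$. At each node $s$ choose a winning tree for $P$, say a $j(s)$-tree. By \eqref{eq:K4}, its moves correspond to circuits of $H$ through $p$ if $j(s)=0$, and to cocircuits through $p$ if $j(s)=1$. Provided that $f$ is not a node of this tree, these use $r$ only at nodes of $P_{j(s)}$. They can be signed successively to satisfy the second condition on chains, starting with either sign at $s$. If $f=e$, the tree at the root thus gives the required chain.

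Otherwise let $s_0,\dots,s_n=f$ be the path from the root to $f$. For $k<n$ define $g_k\in\Lambda$ by $s_{k+1}=s_kg_k$, and put $g_n:=r$. Let $i_0$ be given by $e\in P_{i_0}$. For $k=0,\dots,n$ in turn, colour the edges of $H$ other than $g_k$ as follows: $p$ gets colour $i_k$, each $x\in\Lambda$ gets colour $j(s_kx)$, and $r$ gets the colour $i$ with $s_k\in P_i$. By Fact \ref{fact:paint}, $H$ has a circuit through $g_k$ whose other edges have colour $0$, or a cocircuit through $g_k$ whose other edges have colour $1$. Call it $Q_k$, and let $i_{k+1}$ be this colour.

Put $i:=i_{n+1}$. Place $Q_n$ at $s_n$ and go towards the root, placing $Q_{k-1}$ at $s_{k-1}$ as long as $k>0$ and $p\in Q_k$. All the sets placed have colour $i$. For each $Q_k$ placed and each $x\in(Q_k\cap\Lambda)-g_k$, attach the winning $i$-tree chosen at $s_kx$. Choosing signs successively yields an $i$-chain $\varphi$ with $f\in\widehat\varphi\subseteq P_i+f$.

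Fact \ref{fact:axioms} now provides a matroid $N$ on $E$. Sign each of its circuits and cocircuits by $\pm\widehat\varphi$, for one chain $\varphi$ that gives rise to it. By \eqref{eq:orth} the result is a tame binary oriented matroid $\vec N$.

Suppose that $\varphi$ is an $i$-chain with $\widehat\varphi\geq0$, and let $s$ be the least node of $S_\varphi$. Circuits and cocircuits of $H$ have at least three edges, so $\varphi_s(x)\neq0$ for some $x\in\Lambda$. The part of $S_\varphi$ from $sx$ onwards is a winning $i$-tree (for $P=S$ if $i=0$, and for $P=\emptyset$ if $i=1$). By \eqref{eq:K4}, the value $\varphi_t(p)$ is the same at all its nodes $t$, and the two diagonals would give opposite values of $\varphi_t(r)$. So this tree is directed, contrary to Lemma \ref{lem:game}.

Hence $\vec N$ has no directed circuit and no directed cocircuit. In particular it is loopless, and $\vec N^\omega$ is as required.
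\end{proof}

\section{Open questions}\label{sec:open}
The hypothesis $\covM=\cont$ enters only through Lemma \ref{lem:game}.

\begin{question}
Can Theorem \ref{thm:farkas} be proved in ZFC?
\end{question}

The obstruction in Theorem \ref{thm:long} depends on the orientation. A positive answer to the next question would extend Corollary \ref{cor:NW} to all tame binary matroids, as asked in \cite{BCminors}.

\begin{question}
Is every tame $\aleph_0$-matching extendable matroid matchable?
\end{question}

Finally, the proofs of Theorems \ref{thm:lavio} and \ref{thm:match} use tameness only in Case 1 of Lemma \ref{lem:saturated}.

\begin{question}
Does every matroid with circuits of size at most $\lambda$ have a $\lambda$-cocircuit faithful partition?
\end{question}

\end{document}
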